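\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\n{\nabla}\def\p{\partial}\def\s{\sigma}
\def\SS{\mathbb S}\def\RR{\mathbb R}
\def\C{\mathcal C}\def\K{\mathcal K}\def\P{\mathcal P}\def\F{\mathcal F}\def\G{\mathcal G}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title[The $L_p$ Christoffel problem for $0<p<1$]{The $L_p$ Christoffel problem with $0<p<1$ for closed and capillary convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L_p$ Christoffel problem in the range $0<p<1$, where the structure condition of the constant rank theorem fails. For every positive, smooth, even function $f$ such that $f^{-1/p}$ is spherically convex, we obtain a smooth, strictly convex solution. The same holds for capillary hypersurfaces with contact angle $\theta\in(0,\pi/2]$, under the boundary inequality known for $p\ge1$. In the closed case, we show that the exponent $1/p$ is optimal among exponents independent of the dimension, and that evenness cannot be dropped. The main tool is a global convexity principle for geometric means of support functions.
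\end{abstract}
\maketitle

\section{Introduction}

A prescribed curvature problem for convex hypersurfaces contains two questions. One has to solve an elliptic equation for the support function, and one has to show that the solution describes a convex body. For the Gauss curvature the second question is answered by ellipticity. For area measures of lower order it is the heart of the problem. The main tool here is the constant rank theorem, which turns a convexity assumption on the data into strict convexity of the solution. It underlies the existence theory for the $L_p$ Christoffel--Minkowski problem with $p\geq1$, first for closed hypersurfaces and more recently for capillary ones.

The structure condition in that theorem fails as soon as $p<1$. It is therefore natural to ask \textit{whether the existence theory stops at $p=1$, or only the method does}. We answer this question for the first area measure.

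Let $n\ge2$. Let $\s$ and $\n$ be the round metric and connection of $\SS^n$, and set $W[h]\coloneqq\n^2h+h\s$. We call $h$ \textit{convex} if $W[h]\ge0$ and \textit{strictly convex} if $W[h]>0$. If $h$ is the support function of a strictly convex hypersurface, the eigenvalues of $W[h]$ are its principal radii of curvature. The problem of this paper is the following.

\medskip
\textit{Fix $0<p<1$. Given a positive smooth function $f$, is there a positive, strictly convex function $h$ such that}
\begin{equation}\label{eq-main}
\s_1(W[h])=\Delta h+nh=fh^{p-1}\ ?
\end{equation}

We first recall what is known for closed hypersurfaces. Eq.~\eqref{eq-main} is the case $k=1$ of the $L_p$ Christoffel--Minkowski equation
\begin{equation}\label{eq-k}
\s_k(W[h])=fh^{p-1}\quad\text{on }\SS^n,
\end{equation}
which comes from Lutwak's $L_p$ Brunn--Minkowski theory \cite{Lut}. For $k=p=1$, Firey \cite{Fi} and Berg \cite{Be} found necessary and sufficient integral conditions; see also Li--Wan--Wang \cite{LWW}. The standard sufficient condition for $1\le k\le n-1$ is
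\begin{equation}\label{cond-k}
W\big[f^{-\frac1{p+k-1}}\big]\ge0 .
\end{equation}
It goes back to Pogorelov \cite{Po} for $n=2$ and $k=p=1$. Existence under \eqref{cond-k} was proved by Guan--Ma \cite{GM} for $p=1$, by Hu--Ma--Shen \cite{HMS} for $p\ge k+1$ (as an eigenvalue problem when $p=k+1$), and by Guan--Xia \cite{GX} for $1<p<k+1$ and even $f$.

For $p<1$ and $k=n$ there is an extensive theory, see e.g.\ Chou--Wang \cite{CW06}. For $p<1$ and $k<n$, the published results that we know concern constant or nearly constant data. Chen \cite{Ch} proved uniqueness for $f\equiv1$ and $1-k<p<1$, and Ivaki--Milman \cite{IM} gave an integral approach to such results. Data close to a constant were treated by Patsalos--Saroglou \cite{PS}; see also Ding--Gao--Li \cite{DGL}. Condition \eqref{cond-k} continues to make sense for $1-k<p<1$, but we know of no existence theorem under it in this range.

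Next we turn to the capillary setting. A hypersurface in $\overline{\RR^{n+1}_+}$ is \textit{capillary} if it meets $\p\RR^{n+1}_+$ along its boundary at a constant angle $\theta$. If it is strictly convex, its support function is defined on the cap
\[
\SS^n_\theta\coloneqq\{x\in\SS^n: x_{n+1}\ge\cos\theta\}
\]
and satisfies
\begin{equation}\label{robin}
\n_\mu h=\cot\theta\,h\quad\text{on }\p\SS^n_\theta,
\end{equation}
where $\mu$ is the outward unit conormal. Conversely, every strictly convex function satisfying \eqref{robin} arises in this way \cite[Proposition 2.6]{MWWX}. A function on $\SS^n_\theta$ is \textit{capillary even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$. For acute angles, the capillary version of \eqref{eq-k} was studied by Hu--Ivaki--Scheuer \cite{HIS} and Mei--Wang--Weng \cite{MWW-CM} for $p=1$, and by Hu--Ivaki \cite{HI} for $1<p<k+1$. Mei--Wang--Weng \cite{MWW} obtained existence theorems for all Hessian quotients and all $p\ge1$. For $k<n$ they assume the quotient version of \eqref{cond-k} together with a boundary inequality.

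Our first two results show that, for $k=1$, these conditions remain sufficient in the whole range $p>1-k$.

\begin{thm}\label{thm-closed}
Let $n\ge2$ and $0<p<1$. Let $f$ be a positive, smooth, even function on $\SS^n$ with $W[f^{-1/p}]\ge0$. Then Eq.~\eqref{eq-main} has a positive, smooth, even and strictly convex solution.
\end{thm}

\begin{thm}\label{thm-cap}
Let $n\ge2$, $0<p<1$ and $\theta\in(0,\pi/2]$. Let $f$ be a positive, smooth, capillary even function on $\SS^n_\theta$ such that
\begin{equation}\label{cond-cap}
W[f^{-1/p}]\ge0\ \text{ in }\SS^n_\theta,\qquad \n_\mu f+p\cot\theta\,f\ge0\ \text{ on }\p\SS^n_\theta .
\end{equation}
Then \eqref{eq-main}, \eqref{robin} has a positive, smooth, capillary even and strictly convex solution.
\end{thm}

Both theorems hold for a larger class of data. To treat them together, let $\C$ denote either $\SS^n$ or $\SS^n_\theta$ with $\theta\in(0,\pi/2]$. On the cap, ``even'' means capillary even. On the sphere, all boundary conditions are void. Define
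\begin{align*}
\P&\coloneqq\{\phi\in C^\infty(\C):\ \phi>0\text{ is even},\ W[\phi]\ge0,\ \n_\mu\phi\le\cot\theta\,\phi\text{ on }\p\C\},\\
\K&\coloneqq\{h\in C^\infty(\C):\ h\not\equiv0\text{ is even},\ W[h]\ge0,\ \n_\mu h=\cot\theta\,h\text{ on }\p\C\}.
\end{align*}
The set $\P$ is a convex cone containing the positive constants. Lemma \ref{lem-thick} will show that $\K\subset\P$. For $p>0$, let $\F_p$ be the set of all finite sums of products
\[
\phi_1^{-p_1}\cdots\phi_N^{-p_N},\qquad \phi_i\in\P,\quad p_i>0,\quad p_1+\dots+p_N=p .
\]

\begin{thm}\label{thm-general}
Let $n\ge2$, $0<p<1$ and $f\in\F_p$. Then the functional
\[
J(h)\coloneqq\Big(\int_\C fh^p\,d\s\Big)^{-2/p}\int_\C h(\Delta h+nh)\,d\s
\]
attains its maximum on $\K$. Every maximizer is positive and strictly convex, and a dilate of it solves Eq.~\eqref{eq-main}.
\end{thm}

For $f\in\F_p$ the function $f^{-1/p}$ need not be convex. An example on $\SS^n$ is $f=(x_1^2+\varepsilon)^{-p/2}+(x_2^2+\varepsilon)^{-p/2}$ with $\varepsilon>0$ small. Since $1\in\P$, the class $\F_p$ also contains $\phi^{-q}$ for every $\phi\in\P$ and $0<q\le p$. Our last result shows that this range of $q$ is optimal, and that some symmetry assumption is needed.

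\begin{thm}\label{thm-sharp}
Let $0<p<1$.
\begin{enumerate}
\item For every $n\ge2$ there is a positive smooth function $f$ on $\SS^n$ with $W[f^{-1/p}]\ge0$ for which Eq.~\eqref{eq-main} has no positive convex $C^2$ solution.
\item For every $q>p$ there is $\kappa\in(0,1)$ with the following property. Let $\phi=(1-\kappa x_{n+1}^2)^{1/2}$, which is the support function of an ellipsoid, and let $f=\phi^{-q}$. If $n$ is sufficiently large, then Eq.~\eqref{eq-main} has no positive, even, convex $C^2$ solution on $\SS^n$.
\end{enumerate}
\end{thm}

\begin{rem}
Our proof uses the linearity of $\s_1$, and it does not settle the case $2\le k\le n-1$, $1-k<p<1$ of \eqref{eq-k}. Indeed, a sum of area measures of intermediate order need not be an area measure of that order \cite{GS}. In $\RR^3$ there are no intermediate orders. We make no claim about uniqueness.
\end{rem}

We now describe the ideas of the proofs. Let $\phi=f^{-1/p}$ and write \eqref{eq-main} as $\s_1(W[h])=1/\psi$ with $\psi=h^{1-p}\phi^p$. The constant rank argument requires $W[\psi]_{11}\ge0$ whenever $W[h]_{11}=0$. In such a direction,
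\begin{equation}\label{sign}
\frac{W[\psi]_{11}}{\psi}=p\,\frac{W[\phi]_{11}}{\phi}-p(1-p)\Big(\n_1\log\frac h\phi\Big)^2 .
\end{equation}
The last term is favourable for $p\ge1$ and has the wrong sign for $0<p<1$. Convexity of $\phi$ gives no pointwise control of it.

Instead of estimating this term, we decompose the right-hand side. By Euler's beta integral, in the form known as Feynman's parametrization,
\begin{equation}\label{beta}
\frac1{h^{1-p}\phi^{p}}=\frac{\sin\pi p}{\pi}\int_0^1\frac{t^{-p}(1-t)^{p-1}}{th+(1-t)\phi}\,dt .
\end{equation}
If $h$ is convex, each denominator satisfies Pogorelov's condition. Each of the corresponding linear problems then has a strictly convex solution, and so does their superposition. This is a global argument, because it relies on solving every one of these problems on all of $\C$. A similar closure property under products is known in the theory of intersection bodies, see Grinberg--Zhang \cite{GZ} and Milman \cite{Mi}.

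It follows that the operator $h\mapsto(\Delta+n)^{-1}(fh^{p-1})$ maps $\K$ into itself. We find a fixed point by iteration, following the curvature image method of Ivaki \cite{Iv} and Hu--Ivaki \cite{HI-images}. The iterates do not collapse, by an inequality of the type used by Chou--Wang \cite{CW00}. Theorem \ref{thm-sharp} rests on two gradient estimates. In part (2), they show that the equation for $h^{2-p}$ is asymptotically linear as $n\to\infty$, and the limit problem can be solved explicitly.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec-2} collects facts about support functions and the operator $\Delta+n$. Section \ref{sec-3} contains the a priori estimates. The convexity principle is proved in Section \ref{sec-4}, and the main theorems in Section \ref{sec-5}.

\section{Preliminaries}\label{sec-2}

Integrals are taken with respect to $d\s$, and subscripts denote covariant derivatives in an orthonormal frame. On the cap, $\vartheta\in[0,\theta]$ is the polar angle, so that $x_{n+1}=\cos\vartheta$ and $\mu=\p_\vartheta$. Put $\ell\coloneqq1-\cos\theta\,x_{n+1}$ on the cap and $\ell\coloneqq1$ on the sphere. Then $\ell\in\K$ and $W[\ell]=\s$.

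\subsection{Support functions}
Let $u$ be smooth, $W=W[u]$ and $g=\Delta u+nu$. The tensor $\n W$ is totally symmetric, and the Ricci identity gives
\begin{equation}\label{ricci}
\sum_jW_{ij,j}=g_i,\qquad \Delta W_{ij}=g_{ij}+nW_{ij}-g\delta_{ij}.
\end{equation}
Suppose that $u$ satisfies \eqref{robin}. Along $\p\C$ take $e_n=\mu$ and let $\alpha,\beta<n$. Since $\n_{e_\alpha}\mu=\cot\theta\,e_\alpha$, differentiating \eqref{robin} once and twice along $\p\C$ gives
\begin{equation}\label{bdry-1}
W_{\alpha n}=0,\qquad W_{\alpha\beta,n}=\cot\theta\,(W_{nn}\delta_{\alpha\beta}-W_{\alpha\beta}).
\end{equation}
Subtracting the tangential trace from $g_n$, we get
\begin{equation}\label{bdry-2}
W_{nn,n}=g_n+\cot\theta\,(g-nW_{nn}).
\end{equation}

\begin{lem}\label{lem-support}
Let $u\in\K$ satisfy $W[u]\le R\s$, and let $X(x)\coloneqq\n u(x)+u(x)x$. Then
\[
|\<X(x),y\>|\le u(y)\le\<X(x),y\>+\tfrac R2|x-y|^2\qquad\text{for all }x,y\in\C .
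\]
\end{lem}
\begin{proof}
Join $x$ to $y$ by a unit speed geodesic $\gamma:[0,d]\to\C$ with $d\le\pi$. The function $z=u(\gamma)-\<X(x),\gamma\>$ satisfies $z(0)=z'(0)=0$ and $z''+z=W(\dot\gamma,\dot\gamma)$. Hence
\[
0\le z(d)=\int_0^d\sin(d-s)\,W(\dot\gamma,\dot\gamma)\,ds\le R(1-\cos d)=\tfrac R2|x-y|^2 .
\]
It remains to insert the absolute value. On the sphere this follows from $X(-x)=-X(x)$. On the cap, $X_{n+1}=u\cos\vartheta-u_\vartheta\sin\vartheta$ vanishes at $\vartheta=\theta$ by \eqref{robin}, and $\p_\vartheta X_{n+1}=-W_{\vartheta\vartheta}\sin\vartheta\le0$. Thus $X_{n+1}\ge0$. By evenness and $y_{n+1}\ge0$,
\[
u(y)\ge|\<X'(x),y'\>|+X_{n+1}(x)\,y_{n+1}\ge|\<X(x),y\>|.\qedhere
\]
\end{proof}

\subsection{The linear Christoffel operator}
On smooth even functions satisfying \eqref{robin}, consider the symmetric bilinear form
\[
Q(u,v)\coloneqq\int_\C u(\Delta v+nv).
\]
The next lemma is classical on the sphere, where (2) is Minkowski's inequality. For the cap see also \cite{MWWX}.

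\begin{lem}\label{lem-linear}
\begin{enumerate}
\item For every smooth even $g$ there is a unique smooth even function $u=\G g$ satisfying $\Delta u+nu=g$ and \eqref{robin}. Moreover, for $m\ge0$ and $0<\alpha<1$,
\[
\|\G g\|_{C^{m+2,\alpha}}\le C_{m,\alpha}\|g\|_{C^{m,\alpha}},\qquad n\int_\C\G g=\int_\C\ell g .
\]
\item If $Q(h,h)>0$, then $Q(u,h)^2\ge Q(u,u)Q(h,h)$, with equality only if $u\in\RR h$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that, on even functions satisfying \eqref{robin}, the operator $-\Delta$ has exactly one eigenvalue in $(-\infty,n]$, and that it is simple and less than $n$. This is clear on the sphere.

On the cap, write eigenfunctions as $a(\vartheta)Y_j$, where $Y_j$ is a spherical harmonic of degree $j$ on $\SS^{n-1}$. For $j=1$, the positive function $a=\sin\vartheta$ has eigenvalue $n$, so $n$ is the lowest eigenvalue in this sector. Comparing Rayleigh quotients, all eigenvalues with $j\ge2$ exceed $n$. Even functions involve only even $j$. For $j=0$, let $a$ have eigenvalue $\lambda\le n$ and $a(0)=1$. Then
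\[
\big(\sin^{n-1}\vartheta\,\cos^2\vartheta\,(a/\cos\vartheta)'\big)'=(n-\lambda)\,a\sin^{n-1}\vartheta\cos\vartheta .
\]
Hence $a\ge\cos\vartheta>0$ on $[0,\theta)$, and $a$ is the first eigenfunction. Its eigenvalue is less than $n$ because $Q(\ell,\ell)=n\int\ell>0$. This proves the claim.

Part (1) now follows from the Fredholm alternative, the Schauder estimates and $Q(\ell,u)=Q(u,\ell)$. The claim also shows that $Q$ is negative definite on the $Q$-orthogonal complement of $h$, which gives (2).
\end{proof}

For positive, smooth, even $f$ and $h$ we define the \textit{curvature image}
\[
\Lambda h\coloneqq\G(fh^{p-1}).
\]
Its fixed points are the positive even solutions of \eqref{eq-main}, \eqref{robin}.

\section{A priori estimates}\label{sec-3}

The main result of this section controls convex iterates of $\Lambda$. Section \ref{sec-4} will show that the iterates are convex when $f\in\F_p$.

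\begin{thm}\label{thm-est}
Let $0<p<1$ and let $f$ be positive, smooth and even. Suppose that $h_0,h_1,\ldots\in\K$ satisfy $\max h_j=1$ and that $h_{j+1}$ is a positive multiple of $\Lambda h_j$. Then for every $m\ge1$,
\[
h_j\ge c\quad\text{and}\quad\|h_j\|_{C^m(\C)}\le C_m\qquad\text{for all sufficiently large }j .
\]
The positive constants $c$ and $C_m$ do not depend on $h_0$.
\end{thm}

\subsection{$C^0$ and $C^1$ estimates}
The following lemma is a version of \cite[Lemma 2.2]{CW00}; compare the capillary version used in \cite{MWW}. Write $\delta(u)\coloneqq\min u/\max u$.

\begin{lem}\label{lem-thick}
Let $u\in\K$ and $W[u]\le R\s$ with $R>0$. Then $u>0$, and there are $c,C>0$ depending only on $\C$ such that
\[
|\n u|\le C\max u,\qquad \delta(u)\ge c\min\Big\{1,\frac{\max u}R\Big\}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem-support}, $u\ge0$. Let $u$ attain its minimum at $x_0$. If $x_0\in\p\C$, then $0\ge\n_\mu u=\cot\theta\,u\ge0$ there. So $\n u(x_0)=0$ in every case, and $X(x_0)=u(x_0)x_0$.

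For $0<r\le1$, the set $B_r=\{y\in\C:|y-x_0|\le r\}$ contains a geodesic ball of $\SS^n$ of radius comparable to $r$. Hence there is $c_1=c_1(\C)>0$ such that $\max_{y\in B_r}|\<P,y\>|\ge c_1r|P|$ for every $P\in\RR^{n+1}$. Choose $P$ to be a value of $X$ with $|P|=M\coloneqq\max|X|$. Note that $M\ge\max u>0$. Lemma \ref{lem-support} gives
\[
c_1rM\le\max_{B_r}u\le\min u+\tfrac12Rr^2 .
\]
The first inequality with $r=1$ proves the gradient bound. Taking $r=\min\{1,c_1M/R\}$, we obtain $\min u\ge\frac12c_1rM$, which proves the other two assertions.
\end{proof}

\subsection{Weighted gradient estimates}
The two lemmas below concern the closed case and are used only for Theorem \ref{thm-sharp}. The first is in the spirit of the weighted estimate of \cite{GX}.

\begin{lem}\label{lem-circle}
Let $0<p<1$ and let $h\in C^2(\SS^n)$ be a positive convex solution of \eqref{eq-main}. Along any unit speed great circle $\gamma$,
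\[
(h')^2+h^2\le\Big(1+\frac2p\Big)\big(\max_\gamma f\big)\,h^p .
\]
\end{lem}
\begin{proof}
Let $A=\max_\gamma f$. By convexity, $h''+h\le\s_1(W[h])\le Ah^{p-1}$ along $\gamma$. Suppose $h'(s)\ne0$. After reversing the orientation we may assume $h'(s)<0$. Let $s_1>s$ be the next zero of $h'$. Then $h''(s_1)\ge0$, so $h(s_1)^2\le Ah(s_1)^p\le Ah(s)^p$. On $[s,s_1]$ we have
\[
\big((h')^2+h^2\big)'=2h'(h''+h)\ge\frac{2A}p(h^p)'.
\]
Integrating over $[s,s_1]$ proves the estimate at $s$. By continuity it holds on the closure of $\{h'\ne0\}$. At all other points $h''=0$, and so $h^2\le Ah^p$.
\end{proof}

The second lemma uses the test functions of Ivaki--Milman \cite{IM}.

\begin{lem}\label{lem-integral}
Let $p>0$ and let $h$ be a positive, smooth, even, convex solution of \eqref{eq-main} on $\SS^n$. Then
\[
p^2\int fh^p|\n h|^2\le\int fh^{p+2}|\n\log f|^2 .
\]
\end{lem}
\begin{proof}
Let $g=fh^{p-1}$ and $X=\n h+hx$. For each component $z$ of $X$, the function $hz$ is odd. The Poincar\'e inequality on $\SS^n$ gives
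\[
0\ge\int hz\,(\Delta+n)(hz)=\int hg\,z^2-\int h^2|\n z|^2 .
\]
We sum over the components and use $|\n X|^2=|W|^2$. Then we integrate by parts using \eqref{ricci}:
\[
\int hg\,(h^2+|\n h|^2)\le\int h^2W_{ij}(h_{ij}+h\delta_{ij})
=\int h^3g-2hW(\n h,\n h)-h^2\<\n g,\n h\>.
\]
Since $W\ge0$ and $\n\log g=(p-1)\n\log h+\n\log f$, it follows that
\[
p\int hg\,|\n h|^2\le-\int h^2g\,\<\n\log f,\n h\>.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-est}}
Let $u=\Lambda h_j\in\K$. Since $\delta(h_j)\le h_j\le1$,
\[
\min f\le\s_1(W[u])\le\delta(h_j)^{p-1}\max f .
\]
The lower bound and Lemma \ref{lem-linear} (1) give $\max u\ge c\min f$. As $W[u]\ge0$, the upper bound allows us to take $R=\delta(h_j)^{p-1}\max f$ in Lemma \ref{lem-thick}. Therefore
\[
\delta(h_{j+1})\ge c_0\,\delta(h_j)^{1-p},
\]
where $c_0\in(0,1)$ depends only on $\C$ and $\min f/\max f$. By induction,
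\[
\delta(h_j)\ge c_0^{1/p}\,\delta(h_0)^{(1-p)^j}.
\]
Hence $h_j\ge\frac12c_0^{1/p}$ for all large $j$. Lemma \ref{lem-thick} also bounds $\|h_j\|_{C^1}$. Finally, $h_{j+1}=\Lambda h_j/\max\Lambda h_j$ and $\max\Lambda h_j\ge c\min f$. So for large $j$, Lemma \ref{lem-linear} (1) turns a $C^{m,\alpha}$ bound for $h_j$ into a $C^{m+2,\alpha}$ bound for $h_{j+1}$. Induction on $m$ completes the proof. \qed

\section{Convexity}\label{sec-4}

In this section we prove the convexity principle that replaces the constant rank theorem for Eq.~\eqref{eq-main}.

\begin{thm}\label{thm-convex}
If $g\in\F_1$, then $W[\G g]>0$ on $\C$. In particular, let $0<p<1$ and $f\in\F_p$. Then for every $h\in\K$, the function $\Lambda h$ belongs to $\K$ and is strictly convex.
\end{thm}

We begin with the case of a single factor, which is known: see \cite{Po,GM} for the sphere and \cite{HIS,MWW} for acute caps. We include a short proof, following the viscosity approach of Bryan--Ivaki--Scheuer \cite{BIS} and the boundary argument of \cite{HIS,MWW}.

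\begin{lem}\label{lem-pog}
If $\psi\in\P$, then $W[\G(1/\psi)]>0$ on $\C$.
\end{lem}
\begin{proof}
The functions $1-s+s\psi$, $0\le s\le1$, belong to $\P$, and $\G1=\ell/n$ is strictly convex. By continuity in $s$, it suffices to prove the following: if $\psi\in\P$, $g=1/\psi$, and $u=\G g$ is convex, then $u$ is strictly convex. Let $r\ge0$ be the smallest eigenvalue of $W=W[u]$.

\medskip
\noindent\textbf{Step 1.} \textit{The function $r$ is not identically zero.} By Lemma \ref{lem-thick}, $c\coloneqq\min(u/\ell)>0$. The function $u-c\ell\ge0$ satisfies \eqref{robin} and vanishes at some point. There its gradient vanishes and its Hessian is nonnegative, even if the point lies on $\p\C$. Thus $W\ge c\s$ at that point.

\medskip
\noindent\textbf{Step 2.} \textit{The function $r$ is positive in the interior.} Let a smooth function $\varphi$ touch $r$ from below at an interior point $x_0$. Put $A=W-\varphi\s$. Then $A\ge0$ near $x_0$, and $Ae_1=0$ at $x_0$ for some unit vector $e_1$. Choose a local vector field $\xi$ with $\xi=e_1$ and $\n\xi=a\,\mathrm{Id}$ at $x_0$, where $a=-g_1/g$. The function $A(\xi,\xi)$ has a local minimum at $x_0$. By \eqref{ricci}, at $x_0$,
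\begin{align*}
0\le\Delta\big(A(\xi,\xi)\big)&=\Delta A_{11}+4a\sum_jA_{1j,j}+2a^2\operatorname{tr}A\\
&\le g_{11}+nr-g-\Delta\varphi+4a(g_1-\varphi_1)+2a^2g\\
&=-g^2(\psi_{11}+\psi)+nr-\Delta\varphi-4a\varphi_1 .
\end{align*}
Since $W[\psi]\ge0$, we have
\begin{equation}\label{visc}
\Delta r\le nr+C|\n r|
\end{equation}
in the viscosity sense. The strong maximum principle and Hopf's lemma hold for nonnegative continuous supersolutions of \eqref{visc}, by the usual barrier argument. By Step 1, $r>0$ in the interior of $\C$.

\medskip
\noindent\textbf{Step 3.} \textit{The function $r$ is positive on $\p\C$.} Suppose that $r(x_0)=0$ at some $x_0\in\p\C$. By \eqref{bdry-1}, $W(x_0)$ has a unit null vector $e$ which is either tangent to $\p\C$ or equal to $\mu$. In the first case, \eqref{bdry-1} gives $(\n_\mu W)(e,e)=\cot\theta\,W_{nn}\ge0$. In the second case, \eqref{bdry-2} gives
\[
(\n_\mu W)(e,e)=g_n+\cot\theta\,g=g^2(\cot\theta\,\psi-\n_\mu\psi)\ge0 .
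\]
Extend $e$ by parallel transport along the inward normal geodesic $\gamma$ from $x_0$. In both cases $r(\gamma(s))\le W(e,e)\le Cs^2$. This contradicts Hopf's lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-convex}}]
By linearity we may assume that $g=\phi_1^{-a_1}\cdots\phi_N^{-a_N}$, where $\phi_i\in\P$, $a_i>0$ and $\sum a_i=1$. The case $N=1$ is Lemma \ref{lem-pog}, so let $N\ge2$. Multiply the identities
\[
\phi_i^{-a_i}=\frac1{\Gamma(a_i)}\int_0^\infty s_i^{a_i-1}e^{-s_i\phi_i}\,ds_i ,
\]
and substitute $s=\tau t$, where $\tau>0$ and $t$ lies in the simplex $T=\{t_i\ge0,\ \sum t_i=1\}$. Integrating in $\tau$ gives the general form of \eqref{beta}:
\[
g=\int_T\frac{d\nu(t)}{\psi_t},\qquad \psi_t\coloneqq\sum_{i=1}^Nt_i\phi_i,\qquad
d\nu\coloneqq\prod_{i=1}^N\frac{t_i^{a_i-1}}{\Gamma(a_i)}\,dt_1\cdots dt_{N-1}.
\]
Here $\nu$ is a probability measure which does not depend on the point of $\C$. Every $\psi_t$ belongs to the convex cone $\P$. By Lemma \ref{lem-linear} (1), the map $t\mapsto\G(1/\psi_t)$ is continuous from $T$ to $C^2(\C)$. Hence Lemma \ref{lem-pog} yields
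\[
W[\G g]=\int_TW[\G(1/\psi_t)]\,d\nu(t)>0 .
\]
Finally, let $h\in\K$ and $f\in\F_p$. Then $h\in\P$ by Lemma \ref{lem-thick}, and $1-p>0$. So $fh^{-(1-p)}\in\F_1$, which proves the second assertion.
\end{proof}

\section{Proof of main theorems}\label{sec-5}

\subsection{Proof of Theorems \ref{thm-closed}, \ref{thm-cap} and \ref{thm-general}}
We first check that the curvature image increases $J$. This is the monotonicity used in \cite{Iv}, adapted to the first area measure.

\begin{lem}\label{lem-mono}
Let $0<p<1$, $f\in\F_p$ and $h\in\K$. Then $J(\Lambda h)\ge J(h)>0$. If $J(\Lambda h)=J(h)$, then $\Lambda h$ is a positive multiple of $h$.
\end{lem}
\begin{proof}
We have $h>0$, $\Delta h+nh\ge0$ and $\int\ell(\Delta h+nh)=n\int h>0$. Hence $Q(h,h)>0$. The functional $J$ is dilation invariant, and $\Lambda(ch)=c^{p-1}\Lambda h$. So we may assume that $\int fh^p=1$. Let $u=\Lambda h$, which lies in $\K$ by Theorem \ref{thm-convex}. Then
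\[
Q(h,u)=\int fh^p=1,\qquad Q(u,u)=\int\frac uh\,fh^p .
\]
Jensen's inequality for the probability measure $fh^p\,d\s$ gives $\int fu^p\le Q(u,u)^p$. Together with Lemma \ref{lem-linear} (2), this yields
\[
J(u)\ge\frac1{Q(u,u)}\ge Q(h,h)=J(h).
\]
Equality in the second inequality forces $u\in\RR h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-general}}]
Let $(v_i)\subset\K$ be a sequence with $J(v_i)\to\sup_\K J$. By Theorem \ref{thm-convex}, the iterates $\Lambda^jv_i$ remain in $\K$. Replace $v_i$ by a sufficiently high iterate, normalized to have maximum one. By Lemma \ref{lem-mono}, the new sequence is still maximizing. By Theorem \ref{thm-est}, we can arrange that
\[
v_i\ge c,\qquad \|v_i\|_{C^m}\le C_m\quad\text{for all }m\le i .
\]
A subsequence converges in $C^\infty(\C)$ to an element of $\K$, and this element maximizes $J$.

Now let $h$ be any maximizer. It is positive by Lemma \ref{lem-thick}. Since $\Lambda h\in\K$, Lemma \ref{lem-mono} gives $\Lambda h=ch$ for some $c>0$. Thus $h$ is strictly convex, by Theorem \ref{thm-convex}. The dilate $c^{1/(2-p)}h$ is a fixed point of $\Lambda$, so it solves \eqref{eq-main}.
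\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm-closed} and \ref{thm-cap}}]
Let $\phi=f^{-1/p}$. The boundary inequality in \eqref{cond-cap} is equivalent to $\n_\mu\phi\le\cot\theta\,\phi$. So in both theorems $\phi\in\P$ and $f=\phi^{-p}\in\F_p$. Now apply Theorem \ref{thm-general}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}
Throughout this subsection $\C=\SS^n$, $t\coloneqq x_{n+1}$ and $E\coloneqq(0,\dots,0,1)$.

\begin{proof}[\textbf{Proof of part (1)}]
For $\varepsilon>0$ put
\[
a=1-\tfrac32t,\qquad \phi=a+\sqrt{a^2+\varepsilon^2},\qquad f=\phi^{-p}.
\]
The function $(a,b)\mapsto a+\sqrt{a^2+\varepsilon^2b^2}$ is convex, and it is nondecreasing in both variables for $b\ge0$. The one-homogeneous extension of $\phi$ is its composition with the convex functions $|x|-\frac32x_{n+1}$ and $|x|$. Hence $W[\phi]\ge0$. Moreover,
\[
f\le2\ \text{ on }Z\coloneqq\{|t|\le\tfrac12\},\qquad f\ge\varepsilon^{-p}\ \text{ on }\{t\ge\tfrac23\}.
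\]

Suppose that $h$ is a positive convex solution. Every point of $Z$ lies on a great circle contained in $Z$. So Lemma \ref{lem-circle} gives $h^{2-p}\le2(1+2/p)$ on $Z$. Each of $\pm E$ is the sum of two points of $Z$, and the one-homogeneous extension of $h$ is sublinear. Hence $\max h\le3\max_Zh\le C(p)$. Integrating \eqref{eq-main}, we find
\[
\int f\le(\max h)^{1-p}\int fh^{p-1}=n(\max h)^{1-p}\int h\le C(n,p).
\]
This is false when $\varepsilon$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of part (2)}]
Let $b\coloneqq2-p\in(1,2)$. Define the positive numbers $a_j(q)$ by $(1-z)^{-q/2}=\sum_{j\ge0}a_j(q)z^j$. They increase with $q$, and $a_1(q)=q/2$. Comparing binomial coefficients, we have
\[
1-b\sum_{j\ge1}\frac{a_j(p)\kappa^j}{2j-b}=(1-\kappa)^{b/2}\qquad(0<\kappa<1).
\]
Since $q>p$, we can therefore fix $\kappa$ so close to $1$ that
\begin{equation}\label{Theta}
\Theta\coloneqq1-b\sum_{j\ge1}\frac{a_j(q)\kappa^j}{2j-b}\le(1-\kappa)^{b/2}-\frac{b(q-p)}{2p}\,\kappa<0 .
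\end{equation}

Let $f=(1-\kappa t^2)^{-q/2}$. Suppose that a positive, even, convex solution exists for arbitrarily large $n$. It is smooth by elliptic regularity, and after a dilation it satisfies
\[
\Delta h+nh=nfh^{p-1}.
\]
In what follows, $n$ is large and $C$ depends only on $p,q,\kappa$. A bar denotes the mean value on $\SS^n$. Note that $1\le f\le C$ and $|\n\log f|\le C|t|$. Put
\[
w\coloneqq h^b,\qquad D\coloneqq h^{-p}|\n h|^2 .
\]
Then
\begin{equation}\label{eq-w}
\frac1n\Delta w+bw=b\Big(f+\frac{1-p}nD\Big).
\end{equation}
Lemma \ref{lem-circle} gives $D\le Cn$. Taking the mean of \eqref{eq-w}, we obtain $\bar w\le C$.

\medskip
\noindent\textbf{Step 1.} \textit{We have $\bar D\le C/n$.} Let $v=h^{1+p/2}$. Lemma \ref{lem-integral} gives $\fint|\n v|^2\le C\fint t^2v^2$. On the other hand, $\Delta t=-nt$ and $|\n t|\le1$ imply
\[
n\fint t^2v^2=\fint\<\n t,\n(tv^2)\>\le\fint v^2+\frac n2\fint t^2v^2+\frac2n\fint|\n v|^2 .
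\]
Combining these two inequalities and then using the Poincar\'e inequality, we get
\[
\fint|\n v|^2\le\frac Cn\fint v^2,\qquad\fint(v-\bar v)^2\le\frac C{n^2}\fint v^2 .
\]
In particular $\fint v^2\le2\bar v^2$. By Chebyshev's inequality, the set $S=\{v<\bar v/2\}$ has normalized measure at most $Cn^{-2}$. Since $w=v^{2b/(2+p)}$ and $\bar w\le C$, it follows that $\bar v\le C$.

On $S$ we use $D\le Cn$. Outside $S$ we have $D\le Ch^{-2p}|\n v|^2\le C\bar v^{-4p/(2+p)}|\n v|^2$. Therefore
\[
\bar D\le\frac Cn+\frac Cn\,\bar v^{\,2-4p/(2+p)}\le\frac Cn ,
\]
because the exponent $2-4p/(2+p)$ is positive.

\medskip
\noindent\textbf{Step 2.} \textit{A formula for $w(E)$.} The eigenvalues of $-\Delta/n$ are $\lambda_l=l(l+n-1)/n\ge l$. The $l$-th eigenspace has dimension $d_l\le(n+1)^l$. Let $P_s=e^{s\Delta/n}$ be the heat semigroup, and for smooth even $g$ put
\[
\mathcal Tg\coloneqq\bar g-b\int_0^\infty e^{bs}\big(P_sg(E)-\bar g\big)\,ds .
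\]
The integral converges because $\lambda_l\ge2>b$ for all even $l\ge2$. If $g$ is a spherical harmonic of even degree $l$, then $\mathcal Tg=b\,g(E)/(b-\lambda_l)$. Hence \eqref{eq-w} gives
\begin{equation}\label{wE}
0<w(E)=\mathcal Tf+\frac{1-p}n\,\mathcal TD .
\end{equation}

\medskip
\noindent\textbf{Step 3.} \textit{The term $\mathcal TD$.} As $D\ge0$, its component of degree $l$ is bounded in absolute value by $d_l\bar D$. Put $y=(n+1)^2e^{-2s}$. If $y\le\frac12$, then
\[
|P_sD(E)-\bar D|\le\sum_{j\ge1}y^j\bar D\le2y\bar D .
\]
For all $s$ we also have $P_sD\ge0$. Thus $P_sD(E)-\bar D\ge-\min\{1,2y\}\bar D$, and so $\mathcal TD\le Cn^b\bar D$. By Step 1,
\begin{equation}\label{TD}
\frac{1-p}n\,\mathcal TD\le Cn^{b-2}=Cn^{-p}.
\end{equation}

\medskip
\noindent\textbf{Step 4.} \textit{The term $\mathcal Tf$.} For $j\ge1$ let
\[
y_j(s)\coloneqq P_s(t^{2j})(E)-\overline{t^{2j}} .
\]
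The kernel $\<x,y\>^{2j}$ is positive definite, so its expansion in zonal harmonics has nonnegative coefficients \cite{Sc}. Hence $y_j\ge0$. Next,
\[
\frac1n\Delta t^{2j}=-\lambda_{2j}t^{2j}+\frac{2j(2j-1)}nt^{2j-2}\ge-\lambda_{2j}t^{2j},
\]
which gives $P_s(t^{2j})(E)\ge e^{-\lambda_{2j}s}$. Also $\overline{t^{2j}}\le1/(n+1)$, and $\lambda_{2j}\to2j$ as $n\to\infty$. Thus $\liminf_{n\to\infty}y_j(s)\ge e^{-2js}$, and $\bar f\to1$. Since $f=\sum_ja_j(q)\kappa^jt^{2j}$, Fatou's lemma yields
\[
\limsup_{n\to\infty}\mathcal Tf\le1-b\sum_{j\ge1}a_j(q)\kappa^j\int_0^\infty e^{(b-2j)s}\,ds=\Theta .
\]
Together with \eqref{Theta} and \eqref{TD}, this contradicts \eqref{wE} for large $n$. The proof of Theorem \ref{thm-sharp} is complete.
\end{proof}

\end{document}
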